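\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\der}{{\rm d}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Gr}{{\cal G}}
\newcommand{\T}{{\cal T}}
\newcommand{\Osc}{{\cal O}}
\newcommand{\pn}{\tilde{\cal P}}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{deff}{Definition}

\begin{document}

\title{EINSTEIN SPACE-TIMES WITH PRESCRIBED ELLIPTIC FIBRATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Nurowski, Hughston and Robinson extended the bundle of null directions of an
Einstein space-time to an elliptic fibration. A global converse of their result
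is proved. Every generic family of curves $w^2=\psi(z)$, with $\psi$ a quartic,
over a closed oriented 3-manifold is isomorphic, as a smooth fibration with
singular fibres, to the elliptic fibration of an Einstein space-time along a
Cauchy surface. The moduli of the fibres can be prescribed with an arbitrarily
small uniform error, and the initial data can be taken $C^{1,\alpha}\times
C^{0,\alpha}$-close to any vacuum data without symmetries. Algebraically general
initial data without symmetries are shown to obey a parametric $h$-principle.
The possible monodromies and the possible links of algebraically special points
are determined.
\end{abstract}

\section{Introduction}

Cartan noticed in 1922 that the Weyl tensor singles out four null directions at
each point of a space-time \cite{car}. In the spinor language of Penrose
\cite{pen} they are the roots, on the celestial sphere, of the quartic
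\be
\Psi(z)=\Psi_4-4\Psi_3z+6\Psi_2z^2-4\Psi_1z^3+\Psi_0z^4, \label{eq:weyl}
\ee
and the pattern of coincidences among the roots is the Petrov type. Nurowski
\cite{nur}, and Nurowski, Hughston and Robinson \cite{nhr}, found that the double
cover
\be
w^2=\Psi(z) \label{eq:curve}
\ee
of this sphere has a natural place in the theory of the equations
$R_{ij}=\lambda g_{ij}$. In Ref.~\cite{nhr} Cartan's method of equivalence is
applied to the bundle of null directions of a conformally non-flat Einstein
space-time. The invariant coframe so obtained is two-valued, and it becomes
single-valued on the fibration $\pn$ whose fibres are the curves
(\ref{eq:curve}). The fibre is a torus in Petrov type I, acquires a node in type
II, and degenerates further in types D, III and N.\\

\noindent
This construction goes from the space-time to the fibration, and it describes
one fibre at a time. It does not say which fibrations occur. The five functions
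$\Psi_\mu$ cannot be chosen at will even on a spacelike hypersurface. They obey
three complex Bianchi equations there, and they must come from a solution of the
non-linear constraint equations. One might therefore expect restrictions on the
monodromy of $\pn$, on the position of its singular fibres, or on the way in
which the moduli of the tori vary.\\

\noindent
We show that, for generic fibrations along a Cauchy surface, there are no
restrictions which survive smooth isomorphism and uniform approximation. Let
$\Sigma$ be a closed, connected, oriented 3-manifold and let $\lambda$ be any real
number. Choose five smooth complex functions $\psi_0,\dots,\psi_4$ on $\Sigma$,
subject only to the open and dense condition that the discriminant of the
corresponding quartic vanishes transversally. Our results are as follows.
\begin{itemize}
\item[({\it i.})] For each $\eps>0$ there is an Einstein space-time with
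Cauchy surface $\Sigma$ such that
$$|f\Psi_\mu-\psi_\mu|<\eps,\qquad \mu=0,\dots,4,$$
on $\Sigma$, for a suitable null tetrad and a nowhere vanishing function $f$.
Its fibration $\pn$ over $\Sigma$ is smoothly isomorphic to the family
$w^2=\psi(z)$, singular fibres included. Its initial data $(h,K)$ can be taken
arbitrarily close, in $C^{1,\alpha}\times C^{0,\alpha}$ with $\alpha<1$, to any
given vacuum data without symmetries (Theorem 1).
\item[({\it ii.})] Among vacuum data without symmetries, those which are
everywhere of type I form a space with the weak homotopy type of a product. One
factor is the space of all such data, and the other is the space of all families
of quartics with distinct roots (Theorem 2).
\item[({\it iii.})] A homomorphism $\pi_1(\Sigma)\to{\bf SL}(2,\Z)$ is the
monodromy of $\pn$ for an algebraically general Einstein space-time iff its Euler
class vanishes. A link in $\Sigma$ is, up to isotopy, a transversal locus of
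algebraically special points iff it is null-homologous for some orientation
(Corollaries 1 and 2).
\end{itemize}
In particular every $\Sigma$ is a Cauchy surface of an Einstein space-time for
which $\pn$ is a torus bundle with no singular fibres at all.\\

\noindent
We know of no earlier realization theorem for $\pn$. The closest results are
these. Witt \cite{witt} showed that every closed 3-manifold carries vacuum data,
and Gicquaud and Gl\"ockle \cite{gg} recently found non-trivial homotopy groups of
the space of vacuum data in dimensions six and higher. Neither work concerns the
Petrov type. Rendall \cite{ren} studied the curvature of generic metrics which
satisfy no field equations. Vacuum data of type D were characterized in
Ref.~\cite{gp}. Valiente Kroon and Williams \cite{vw} prescribed certain
components of the Weyl tensor perturbatively, near data of constant curvature.
Knotted zeros of the Weyl tensor were found in linearized and anti-self-dual
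gravity by Sabharwal and Dalhuisen \cite{sd}.\\

\noindent
The proof combines three known ideas. The first is convex integration, due to
Nash \cite{nash} and Gromov \cite{gro}. The notion of ampleness behind Lemma 2, and
the construction of loops in Lemma 3, are Gromov's. The second is the use of
transverse trace-free waves of high frequency, which goes back to Isaacson
\cite{isa} and Choquet-Bruhat \cite{cb69} and was carried out for the exact
constraint equations by Touati \cite{tou}. Our waves are one order weaker than
theirs, so they change the curvature by a finite amount without back-reaction.
The third is the solution of the constraints by an elliptic system together with
finitely many parameters, as in Corvino and Schoen \cite{cs}. What is new is the
observation that the quartics with a given $j$-invariant are ample in the
directions of these waves, the resulting $h$-principle for the Weyl tensor of
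exact solutions, and the control of the singular fibres.\\

\noindent
Definitions are collected in Section 2. Section 3 constructs oscillating
solutions of the constraints, and Section 4 shows how to choose the oscillations.
The singular fibres are treated in Section 5, where Theorem 1 is obtained.
Deformations are the subject of Section 6. Section 7 contains examples and the
two corollaries.

\section{Basic definitions}

Let $V\cong\C^5$ be the space of quartics
$\psi=\psi_4-4\psi_3z+6\psi_2z^2-4\psi_1z^3+\psi_0z^4$, with the norm
$|\psi|=\max|\psi_\mu|$. Their invariants are
\begin{align}
I&=\psi_0\psi_4-4\psi_1\psi_3+3\psi_2^2,\nonumber\\
J&=\psi_0\psi_2\psi_4+2\psi_1\psi_2\psi_3-\psi_2^3-\psi_0\psi_3^2-\psi_1^2\psi_4,
\label{eq:IJ}\\
\Delta&=I^3-27J^2,\qquad j=I^3/\Delta.\nonumber
\end{align}
The set $V_{\rm I}=\{\Delta\neq0\}$ consists of the quartics with four distinct
roots on the sphere. The group $\Gr=\C^*\times{\bf PSL}(2,\C)$ acts on $V$. The
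first factor acts by multiplication. The second acts by M\"obius transformations,
which are the changes induced in (\ref{eq:weyl}) by proper orthochronous Lorentz
transformations of the tetrad. We use two classical facts.
\begin{itemize}
\item[({\bf A})] The orbits of $\Gr$ in $V_{\rm I}$ are the level sets of $j$.
The stabilizers are finite, so $\Gr$ is a covering space of each of these orbits.
\item[({\bf B})] At a zero of $\Delta$ one has $\der\Delta\neq0$ iff the quartic
is of type II. In that case $\der\Delta$ is a non-zero multiple of evaluation at
the double root.
\end{itemize}

\noindent
Throughout, $\Sigma$ is a closed, connected, oriented 3-manifold.

\begin{deff}
A smooth map $\psi:\Sigma\to V$ is a generic family if
$\Delta(\psi):\Sigma\to\C$ is transversal to $0$. The zero set of
$\Delta(\psi)$, a possibly empty link, is denoted by $L(\psi)$.
\end{deff}
By ({\bf B}) a generic family is of type II on $L(\psi)$. The quartics of types D,
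III and N, together with $0$, form a set of real codimension four. Hence generic
families are dense, by Thom's transversality theorem.

We write $\T(\psi)\to\Sigma$ for the family of curves $w^2=\psi(z)$, completed by
the chart $z'=1/z$, $w'=-w/z^2$. For the Weyl quartic this is the fibration $\pn$
of Refs.~\cite{nur,nhr}, restricted to $\Sigma$. (The sign in their equation
$w^2=-\Psi$ is removed by $w\to iw$.) Two fibrations are called isomorphic if they
are related by a diffeomorphism of the total spaces which covers a diffeomorphism
of $\Sigma$ isotopic to the identity.

\begin{lm}
Let $\psi^t$, $t\in[0,1]$, be a smooth homotopy of generic families. Then the
corresponding fibration over $\Sigma\times[0,1]$ is diffeomorphic to
$\T(\psi^0)\times[0,1]$ by a map covering an isotopy of $\Sigma$. This isotopy
carries $L(\psi^0)$ to $L(\psi^t)$.
\end{lm}
Proof.\\
Near a double root the holomorphic Morse lemma with parameters gives
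$\psi^t=\delta(x,t)+\zeta^2$, where $\zeta$ is a new fibre coordinate. By
({\bf B}), $\delta$ is a nowhere vanishing multiple of $\Delta$. After rescaling
$w$ and $\zeta$, the equation of the curve near a node is therefore
$w^2-\zeta^2=\Delta(x,t)$. By transversality the total space is a smooth compact
manifold, and there is a vector field $v$ on $\Sigma\times[0,1]$ with $v(t)=1$
everywhere and $v(\Delta)=0$ near $\{\Delta=0\}$. Near a node lift $v$ by keeping
$w$ and $\zeta$ constant. Elsewhere the projection is a submersion, so local lifts
exist there too. Patch the lifts by a partition of unity. The flow of the
resulting field is the required diffeomorphism. This proves the Lemma.\\

\noindent
Initial data on $\Sigma$ are pairs $(h,K)$ of a smooth Riemannian metric and a
smooth symmetric tensor. We put
\begin{align}
\Phi(h,K)&=\big(R_h+(\tr K)^2-|K|^2-2\lambda,\ \ \dv K-\der\,\tr K\big),
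\label{eq:con}\\
Q(h,K)&=\big[{\rm Ric}_h+(\tr K)K-K\cdot K\big]^\circ+i\,{\rm curl}\,K.
\label{eq:Q}
\end{align}
Here $^\circ$ denotes the trace-free part, and ${\rm curl}\,K$ is the symmetric
part of $\epsilon_i{}^{km}\nabla_kK_{mj}$. Data with $\Phi=0$ are called vacuum
data. They are induced on a Cauchy surface of a space-time satisfying
$R_{ij}=\lambda g_{ij}$ \cite{cb}, and the real and imaginary parts of $Q$ are then
the electric and magnetic parts of its Weyl tensor. The sign of $\epsilon$
depends on orientation conventions and plays no role below.

Since $\Sigma$ is parallelizable, we may fix a global frame and orthonormalize it
with respect to $h$ by the Gram--Schmidt process. Then $Q$ becomes a field of
complex symmetric trace-free matrices. We identify such matrices with quartics by
$$
\psi(z)=Q\big(v(z),v(z)\big),\qquad
v(z)=\big(\tfrac12(1-z^2),\ \tfrac i2(1+z^2),\ z\big).
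$$
Rotations of the frame act by M\"obius transformations. For vacuum data the map
$Q(h,K):\Sigma\to V$ is, up to a constant factor, the Weyl quartic
(\ref{eq:weyl}) in a null tetrad built from the frame and the unit normal
(\cite{exact}, Chapters 3 and 4).

For a real covector $\xi\neq0$ let
$$T(\xi)=\{Q\in V:\ Q(\xi,\cdot)=0\}.$$
We write $T_h(\xi)$ when the metric has to be indicated. If $\xi$ is along the
third axis, $T(\xi)$ is the complex plane $\psi_1=\psi_2=\psi_3=0$ spanned by $1$
and $z^4$. These planes have two further properties.
\begin{itemize}
\item[({\bf C})] Evaluation at any point of the sphere is a non-zero functional on
$T(\xi)$.
\item[({\bf D})] If $\xi_1,\xi_2$ are independent and $\xi_3=\xi_1+\xi_2$, then
$T(\xi_1)+T(\xi_2)+T(\xi_3)=V$.
\end{itemize}
Property ({\bf C}) holds because the quartics $1$ and $z^4$ have no common root on
the sphere. For ({\bf D}), suppose that $P\in V$ satisfies $\tr(PQ)=0$ for all $Q$
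in the three planes. Then $P$ is a multiple of the metric on each $\xi_l^\perp$.
Let $e$ be a unit vector orthogonal to $\xi_1$ and $\xi_2$, and let
$\eta_l=e\times\xi_l$. We get $P(e,\eta_l)=0$ and
$P(\eta_l,\eta_l)=P(e,e)|\eta_l|^2$. A quadratic form on a plane is determined by
its values on three distinct lines, so $P=P(e,e)\,{\rm id}$. Since $P$ is
trace-free, $P=0$.\\

\noindent
Fix a closed set $D\subset\Sigma$. The main case is $D=\Sigma$; the other is used
only in Example 3. Let $\Phi'$ be the linearization of $\Phi$ at $(h,K)$, and
$\Phi'^*$ its formal adjoint.

\begin{deff}
The data $(h,K)$ are admissible if $\Phi(h,K)=0$ on $D$, and the equation
$\Phi'^*(\ell,Z)=0$ has no non-zero solution vanishing on $\Sigma\setminus D$.
\end{deff}
For $D=\Sigma$, by a theorem of Moncrief \cite{mon}, the admissible data are the
vacuum data whose development has no Killing vectors. For $D\neq\Sigma$ the second
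condition always holds. Indeed, one half of the adjoint equation reads
\be
\nabla_{(i}Z_{j)}-(\dv Z)h_{ij}=2\ell\big((\tr K)h_{ij}-K_{ij}\big),
\label{eq:kid}
\ee
and the other half expresses $\nabla^2\ell$ linearly through $\ell$, $Z$ and
$\nabla Z$. Differentiating (\ref{eq:kid}) gives $\nabla^2Z$. Thus the 1-jet of
$(\ell,Z)$ obeys a linear ordinary differential equation along every curve, and a
solution which vanishes on a non-empty open set is zero.

Finally we fix $\alpha\in(0,1)$ and say that $(h',K')$ is $\eps$-close to $(h,K)$
if
$$\|h'-h\|_{C^{1,\alpha}}+\|K'-K\|_{C^{0,\alpha}}<\eps.$$
All norms refer to a fixed background metric.

\section{Oscillating solutions of the constraint equations}

\begin{deff}
A wave for the metric $h$ is a pair $(\varphi,\gamma)$, where $\varphi$ is a smooth
function without critical points on an open set $O\subset\Sigma$, and
$\gamma:O\times(\R/2\pi\Z)\to V$ is a smooth compactly supported map such that
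$$\gamma(x,\theta)\in T_h(\der\varphi(x)),\qquad
\int_0^{2\pi}\gamma(x,\theta)\,\der\theta=0.$$
\end{deff}
The next result says that waves of high frequency $N$ can be added to the Weyl
tensor of an exact solution. We use the norm
$\|u\|_N=\|u\|_{C^0}+N^{-1}\|u\|_{C^1}$.

\begin{pr}
Let $(h,K)$ be admissible and let $(\varphi_l,\gamma_l)$ be finitely many waves
for $h$. For all large $N$ there are admissible data $(h_N,K_N)$ such that
\begin{itemize}
\item[i)] $\|h_N-h\|_{C^{1,\alpha}}+\|K_N-K\|_{C^{0,\alpha}}=O(N^{\alpha-1})$,
\item[ii)] $\|Q(h_N,K_N)-Q(h,K)-\sum_l\gamma_l(x,N\varphi_l(x))\|_N=O(N^{\alpha-1})$,
\item[iii)] $(h_N,K_N)\to(h,K)$ in $C^\infty$ on compact subsets of $\Sigma$
disjoint from the supports of the waves.
\end{itemize}
Suppose that $h,K,\gamma_l$ depend continuously, in $C^\infty$, on a parameter in a
compact cube, the $\varphi_l$ being fixed and the supports lying in fixed compact
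subsets of their domains. Then $(h_N,K_N)$ depends continuously on the parameter,
the estimates are uniform, and $(h_N,K_N)=(h,K)$ for each value of the parameter at
which all the $\gamma_l$ vanish.
\end{pr}
Proof.\\
{\it The linearized equations.} For a vector field $X$ put
$$S(X)=\nabla_{(i}X_{j)},\qquad W(X)=S(X)-\tfrac12\big(\tr S(X)\big)h,$$
both formed with the given metric $h$. Then $W-(\tr W)h=S$. Consequently the
operator ${\cal L}(u,X)=\Phi'(2uh,W(X))$ has principal part
$(-4\nabla^2_hu,\ \dv S(X))$, where $\nabla^2_h$ is the Laplacian, and is elliptic.
Its range is the orthogonal complement of the finite-dimensional space
$\ker{\cal L}^*$ of smooth sections.

By admissibility, no non-zero element of $\ker{\cal L}^*$ is orthogonal to all the
expressions $\Phi'(\dot h,\dot K)-\sigma$ with $\dot h,\dot K,\sigma$ smooth and
$\sigma$ supported in $\Sigma\setminus D$. So finitely many such expressions, given
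by triples $(h^i,K^i,\sigma^i)$, span a complement to the range of $\cal L$. For
small $c=(c_i)\in\R^n$ put
$$h_c=h+\sum c_ih^i,\qquad K_c=K+\sum c_iK^i,\qquad \sigma_c=\sum c_i\sigma^i,$$
and, for $\omega=(u,X,c)$,
$$F(\omega)=\Phi\big(e^{2u}h_c,\ K_c+W(X)\big)-\Phi(h,K)-\sigma_c.$$
Then $F(0)=0$. By Schauder theory $F'(0)$ has a right inverse $\cal R$ which is
bounded from $C^{k,\alpha}$ to $C^{k+2,\alpha}\times\R^n$ for both $k=0$ and $k=1$.\\

\noindent
{\it An approximate solution.} Let $\gamma_l^c$ be the Hermitian projection of
$\gamma_l$ onto $T_{h_c}(\der\varphi_l)$, regarded as a tensor by means of the
frame of $h_c$. The operation $(\xi\times k)_{ij}=\epsilon_i{}^{km}\xi_kk_{mj}$
maps the real tensors in $T(\xi)$ to themselves, and its square is $-|\xi|^2$.
Since $\gamma_l^c$ has mean zero, there are therefore unique real tensors
$p_l(x,\theta)$ and $k_l(x,\theta)$ in $T_{h_c}(\der\varphi_l)$, periodic and of
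mean zero in $\theta$, with
$$-\tfrac12|\der\varphi_l|^2\,\partial_\theta^2p_l={\rm Re}\,\gamma_l^c,\qquad
\der\varphi_l\times\partial_\theta k_l={\rm Im}\,\gamma_l^c.$$
All operations here refer to $h_c$. Define
$$\hat h=h_c+N^{-2}\sum_lp_l(x,N\varphi_l),\qquad
\hat K=K_c+N^{-1}\sum_lk_l(x,N\varphi_l).$$
Let $\Osc$ stand for any term which is $N^{-1}$ times a smooth function of $x$,
$c$, $N^{-1}$ and the angles $N\varphi_l$ mod $2\pi$. The metrics $\hat h$ and
$h_c$ differ by $\Osc$. So do their connections $\hat\Gamma$ and $\Gamma_c$, and
the tensors $\hat K$ and $K_c$.

The principal part of the variation of the Ricci tensor under $h\to h+p$ is
$$\tfrac12\big(-\nabla^2_hp_{ij}-\nabla_i\nabla_j\tr p+
2\nabla_{(i}(\dv p)_{j)}\big).$$
As $p_l$ is transverse and trace-free, only the first term contributes at order
$N^0$. The non-linear terms are of order $N^{-2}$. Hence
${\rm Ric}_{\hat h}={\rm Ric}_{h_c}+\sum{\rm Re}\,\gamma_l^c+\Osc$, and the added
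term is trace-free. In the same way $k_l$ contributes ${\rm Im}\,\gamma^c_l+\Osc$
to the curl, and only $\Osc$ to $\dv K-\der\,\tr K$. We obtain
\begin{align}
\Phi(\hat h,\hat K)&=\Phi(h_c,K_c)+\Osc,\label{eq:a1}\\
Q(\hat h,\hat K)&=Q(h_c,K_c)+\sum_l\gamma_l^c(x,N\varphi_l)+\Osc.\label{eq:a2}
\end{align}

\noindent
{\it The exact solution.} We now solve $F_N(\omega)=0$, where
$$F_N(\omega)=\Phi\big(e^{2u}\hat h,\ \hat K+W(X)\big)-\Phi(h,K)-\sigma_c.$$
Introduce the norms
$$|v|_k=\|v\|_{C^{k,\alpha}}+N^{-1}\|v\|_{C^{k+1,\alpha}},\qquad
|\omega|=|u|_2+|X|_2+|c|.$$
The following statements hold with constants independent of $N$. We have
$|{\cal R}y|\le C|y|_0$. By the Leibniz and chain rules,
$|vv'|_0\le C|v|_0|v'|_0$, and composition with a fixed smooth function preserves
boundedness in $|\cdot|_0$. A term $\Osc$, and its derivatives in $c$, have norm
$|\cdot|_0$ of order $N^{\alpha-1}$.

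The second derivatives of $\hat h$ and the first derivatives of $\hat K$ are not
close to those of $h_c$ and $K_c$. However, they enter $F_N$ only through
$\Phi(\hat h,\hat K)$. For the first component this follows from
$$R_{e^{2u}\hat h}=e^{-2u}\big(R_{\hat h}-4\nabla^2_{\hat h}u-2|\der u|_{\hat h}^2\big).$$
The second component is linear in $K$, and a conformal change only multiplies it
by $e^{-2u}$ and adds terms containing $\der u$ and the undifferentiated $K$. Thus
$F_N$ is a fixed smooth function of $x$, of $c$, of the 2-jets of $u$ and $X$, and
of
$$b_N=\big(\hat h,\ \hat\Gamma,\ \hat K,\ \Phi(\hat h,\hat K)\big).$$
The map $F$ is the same function with $b_N$ replaced by
$b=(h_c,\Gamma_c,K_c,\Phi(h_c,K_c))$. By (\ref{eq:a1}), $b_N-b=\Osc$. Taylor's
formula now gives, for $|\omega|$ below a fixed small number,
$$|F_N(0)|_0\le CN^{\alpha-1},\qquad
\|F_N'(\omega)-F'(0)\|\le C\big(|\omega|+N^{\alpha-1}\big).$$
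For large $N$ the map $y\mapsto y-F_N({\cal R}y)$ is therefore a contraction, with
constant $1/2$, of the ball $|y|_0\le2CN^{\alpha-1}$ into itself. Its fixed point
gives a solution $\omega={\cal R}y$ with $|\omega|=O(N^{\alpha-1})$. Put
$$h_N=e^{2u}\hat h,\qquad K_N=\hat K+W(X).$$
Then $\Phi(h_N,K_N)=\Phi(h,K)+\sigma_c$, which vanishes on $D$.\\

\noindent
{\it Properties of the solution.} With $c$ fixed, $e^{2u}F_N=0$ is a semilinear
system for $(u,X)$ with smooth coefficients. Its symbol is close to that of
$\cal L$, so it is elliptic and $(u,X)$ is smooth. Away from the waves its
coefficients are bounded in $C^\infty$ uniformly in $N$. Interior Schauder
estimates then bound all derivatives of $(u,X)$ there. Since $\omega\to0$,
interpolation gives iii).

Statement i) is immediate from the definitions. For ii), note that $Q(h_N,K_N)$ is
a smooth function of the 2-jets of $u,X,\hat h$ and the 1-jet of $\hat K$, all of
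which are bounded in $\|\cdot\|_N$. So it differs from $Q(\hat h,\hat K)$ by
$O(|\omega|)$ in this norm. Replacing $c$ by $0$ in (\ref{eq:a2}) costs another
$O(|c|)$, and $\|\Osc\|_N=O(N^{-1})$. This gives ii).

The operator $F_N'(\omega){\cal R}$ is invertible, so $F_N'(\omega)$ is onto. Every
element of its range has the form $\Phi'(\dot h,\dot K)-\sigma$, where now $\Phi'$
is taken at $(h_N,K_N)$ and $\sigma$ is supported off $D$. A solution of the
adjoint equation which vanishes off $D$ is orthogonal to all these elements, and
so is zero. Thus $(h_N,K_N)$ is admissible.\\

\noindent
{\it Parameters.} Denote the parameter by $t$. The triples chosen at $t_0$ also
serve for $t$ near $t_0$, with the right inverse
${\cal R}_{t_0}(F'_t(0){\cal R}_{t_0})^{-1}$. Cover the cube by finitely many such
neighbourhoods, use all their triples together, and patch the right inverses by a
partition of unity in $t$. All the estimates above are then uniform. The fixed
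point is continuous in $t$, and for fixed $N$ it is continuous in $C^\infty$ by
Schauder estimates and interpolation. If all the $\gamma_l$ vanish then
$F_N(0)=0$, so $\omega=0$. This finishes the proof of Proposition 1.

\section{Convex integration in the space of quartics}

A wave has mean zero, and it can alter only two of the five Weyl scalars. The
following Lemma shows that this is enough once we are allowed to move along the
orbits of $\Gr$.

\begin{lm}
Let $U\subset V$ be open, let $\xi\neq0$, and let $A\in V$ and $G_0\in\Gr$ satisfy
$G_0^{-1}A\in U$. Call $\beta\in T(\xi)$ accessible if there is a smooth path
$(G(s),\beta(s))$ in $\Gr\times T(\xi)$, $s\in[0,1]$, which starts at $(G_0,0)$,
ends with $\beta(1)=\beta$, and satisfies $G(s)^{-1}(A+\beta(s))\in U$ for all $s$.
Then the convex hull of the accessible points is the whole of $T(\xi)$.
\end{lm}
Proof.\\
Since $U$ is open, it suffices to find continuous paths. After a rotation we may
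assume that $\xi$ is along the third axis. On the affine plane $A+T(\xi)$ the
coefficients $\psi_1,\psi_2,\psi_3$ are constant, and $a=\psi_0$, $b=\psi_4$ are
coordinates. By (\ref{eq:IJ}),
$$I=ab+{\rm const},\qquad J=\psi_2ab-\psi_3^2a-\psi_1^2b+{\rm const}.$$
The term of highest degree in $\Delta$ is $(ab)^3$, so $\Delta\not\equiv0$. Keeping
$G=G_0$, move along a short segment from $A$ to a point $p$ of the plane at which
$ab$, $I$ and $\Delta$ are non-zero. Unless $J$ vanishes identically on the plane,
arrange also that $J(p)\neq0$.

We shall find a path-connected subset $\cal A$ of the plane which contains $p$,
lies in the orbit of $p$, and has the whole plane as its convex hull. This is
sufficient. By ({\bf A}), a path in $\cal A$ starting at $p$ has the form $H(s)p$
with $H(s)\in\Gr$ and $H(0)=1$. For $G(s)=H(s)G_0$ the quartic
$G(s)^{-1}H(s)p=G_0^{-1}p$ stays in $U$.

If $J\equiv0$ on the plane, then $\psi_1=\psi_2=\psi_3=0$ and $I=ab$. We may take
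${\cal A}=\{ab\neq0\}$, on which $j=1$.

Otherwise put $\kappa=J(p)^2/I(p)^3$, so that $\kappa\neq0$ and $\kappa\neq1/27$.
Let ${\cal A}'$ be an irreducible component through $p$ of the algebraic curve
$J^2=\kappa I^3$. We claim that ${\cal A}'$ is not a line. On a line $J$ has degree
at most two. Then $I^3$ would have even degree at most four, so $I$ would be
constant. But $ab$ cannot be a non-zero constant on a line.

Remove from ${\cal A}'$ the finitely many zeros of $I$ and call the rest $\cal A$.
It is path-connected, because ${\cal A}'$ is irreducible. On it $\Delta\neq0$ and
$j=(1-27\kappa)^{-1}$, so it lies in the orbit of $p$. Any non-constant complex
affine function on the plane is non-constant on ${\cal A}'$, and therefore takes
all but finitely many complex values on $\cal A$. Hence $\cal A$ lies in no real
half-space, and its convex hull is the whole plane. This proves the Lemma.\\

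\noindent
Now let $U\subset\Sigma\times V$ be open, with fibres $U_x$. A pair of smooth maps
$G:\Sigma\to\Gr$, $A:\Sigma\to V$ will be called allowed if
$G(x)^{-1}A(x)\in U_x$ for all $x$.

\begin{lm}
Let $(G,A)$ be allowed, let $\varphi$ have no critical points on $O$, and let $q$
be a smooth section of $T_h(\der\varphi)$ with compact support in $O$. Then there
are a wave $(\varphi,\gamma)$ and a smooth map $\hat G(x,\theta,s)\in\Gr$, defined
for $x\in\Sigma$, $\theta\in\R/2\pi\Z$ and $s\in[0,1]$, such that
\be
\hat G(x,\theta,1)^{-1}\big(A(x)-q(x)+\gamma(x,\theta)\big)\in U_x
\label{eq:loop}
\ee
for all $x$ and $\theta$. Moreover $\hat G=G$ when $s=0$, and also when $x$ is
outside a compact subset of $O$.
\end{lm}
Proof.\\
Let $x_0\in{\rm supp}\,q$. Lemma 2 gives finitely many paths
$(G_\nu(s),\beta_\nu(s))$ starting at $(G(x_0),0)$ such that $-q(x_0)$ is interior
to the convex hull of the points $\beta_\nu(1)$. Extend them to nearby $x$ by
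multiplying $G_\nu(s)$ on the left by $G(x)G(x_0)^{-1}$ and projecting
$\beta_\nu(s)$ onto $T_h(\der\varphi(x))$. For $x$ close to $x_0$ the extended paths
satisfy $G_\nu^{-1}(A+\beta_\nu)\in U_x$, and $-q(x)$ is a convex combination of
their end points with smooth positive weights.

Cover ${\rm supp}\,q$ by finitely many such neighbourhoods and multiply the weights
by a partition of unity. We get finitely many families of paths
$(G_\nu,\beta_\nu)(x,s)$, defined for $x$ in open sets $O_\nu\subset O$, and smooth
functions $c_\nu\ge0$ with compact support in $O_\nu$, such that
$$\sum c_\nu\le1,\qquad \sum c_\nu(x)\beta_\nu(x,1)=-q(x).$$
Choose $\rho_\nu:\Sigma\to[0,1]$ with compact support in $O_\nu$ and equal to 1 on
${\rm supp}\,c_\nu$. On the circle choose disjoint closed arcs, one for each $\nu$,
and functions $\tau_\nu$ with values in $[0,1]$, supported inside the $\nu$th arc
and equal to 1 on a smaller arc. For $x\in O_\nu$ and $\theta$ in the $\nu$th arc
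put
$$(\hat G,\hat\beta)(x,\theta,s)=
(G_\nu,\beta_\nu)\big(x,\ s\rho_\nu(x)\tau_\nu(\theta)\big),$$
and put $(\hat G,\hat\beta)=(G(x),0)$ at all other points. These maps are smooth.
Write $\beta(x,\theta)=\hat\beta(x,\theta,1)$, and let $\bar\beta(x)$ be its mean.

It remains to adjust the mean. Let $m_\nu$ be a smooth probability density on the
circle supported where $\tau_\nu=1$, and let $m_0$ be one supported outside all the
arcs. For small $\eta>0$ the density
$$m(x,\theta)=\frac{\eta}{2\pi}+(1-\eta)\Big(\sum c_\nu m_\nu+
\big(1-\sum c_\nu\big)m_0\Big)$$
is positive and has total mass one. Reparametrize the circle, smoothly in $x$, by
$2\pi\int_0^\theta m$, and express $\hat G$ and $\beta$ in the new parameter. The
mean of $q+\beta$ becomes
$$e=q+\eta\bar\beta-(1-\eta)q=\eta(q+\bar\beta).$$
Thus $\gamma=q+\beta-e$ defines a wave, and $A-q+\gamma=A+\beta-e$. The values of
$\hat G$ lie in a compact set independent of $\eta$. The points
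$(x,\hat G^{-1}(A+\beta))$, taken at $s=1$, form a compact subset of $U$
independent of $\eta$. So (\ref{eq:loop}) holds for small $\eta$. This proves the
Lemma.

\begin{pr}
Let $(h,K)$ be admissible, let $\psi:\Sigma\to V$ be any smooth map, and let
$\eps>0$. Suppose that $Q(h,K)=\psi$ near a compact, possibly empty, set
${\cal C}\subset\Sigma$. Then there are admissible data $(h',K')$, $\eps$-close to
$(h,K)$, and a smooth map $G:\Sigma\to\Gr$, homotopic to the constant $1$, such
that
$$|G^{-1}Q(h',K')-\psi|<\eps\quad{\it on}\ \Sigma.$$
Moreover $G=1$ near $\cal C$, and on $\cal C$ the first derivatives of
$Q(h',K')-\psi$ are smaller than $\eps$.
\end{pr}
Proof.\\
Cover the support of $\psi-Q(h,K)$ by charts disjoint from $\cal C$. In each chart
use the three functions $x^1$, $x^2$ and $x^1+x^2$. By ({\bf D}) and a partition of
unity,
$$\psi-Q(h,K)=q_1+\dots+q_m,$$
where each $q_l$ is a smooth compactly supported section of $T_h(\der\varphi_l)$
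over one of the charts. For any metric $\tilde h$ let $q_l[\tilde h]$ be the
projection of $q_l$ onto $T_{\tilde h}(\der\varphi_l)$. Take
$U_x=\{A:|A-\psi(x)|<\eps\}$.

We construct admissible data $(h_n,K_n)$ and maps $G_n$, for $n=0,\dots,m$, such
that the pair $(G_n,A_n)$ is allowed, where
$$A_n=Q(h_n,K_n)+\sum_{l>n}q_l[h_n].$$
For $n=0$ take the given data and $G_0=1$, so that $A_0=\psi$. Given the $n$th
stage, apply Lemma 3 with the metric $h_n$, the pair $(G_n,A_n)$, the function
$\varphi=\varphi_{n+1}$ and $q=q_{n+1}[h_n]$. Apply Proposition 1 to $(h_n,K_n)$ and
the resulting wave, and call the new data $(h_{n+1},K_{n+1})$. Put
$$G_{n+1}(x)=\hat G(x,N\varphi(x),1)$$
in the chart and $G_{n+1}=G_n$ outside it. The parameter $s$ provides a homotopy
from $G_n$ to $G_{n+1}$. By i) and ii) of Proposition 1,
$$A_{n+1}=A_n-q+\gamma(x,N\varphi)+o(1)$$
uniformly as $N\to\infty$. By (\ref{eq:loop}) and compactness, $(G_{n+1},A_{n+1})$
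is allowed for large $N$. By i) and iii) we may also take $N$ so large that the new
data are $(\eps/m)$-close to the old, and that the first derivatives of $Q$ change
on $\cal C$ by less than $\eps/m$. After $m$ steps $A_m=Q(h_m,K_m)$. This proves
Proposition 2.

\section{From a family of quartics to the Einstein space-time}

Uniform approximation of $\psi$ does not control the zeros of the discriminant,
since a small perturbation can create many new ones near $L(\psi)$. We therefore
put the singular fibres in place first, and apply Proposition 2 only away from
them.

\begin{lm}
Let $(h,K)$ be admissible, $\psi$ a generic family, and $\eps>0$. Then there are
admissible data $(h',K')$, $\eps$-close to $(h,K)$, and a smooth homotopy $\psi^t$
of generic families with $\psi^0=\psi$ and $|\psi^t-\psi|<\eps$, such that
$\psi^1=Q(h',K')$ in a neighbourhood of $L(\psi^1)$.
\end{lm}
Proof.\\
We may assume that $L=L(\psi)$ is not empty. By transversality, $L$ has a tubular
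neighbourhood with coordinates $(s,y)$, where $s\in L$ and $y=\Delta(\psi)\in\C$.
Put
$$\varphi_1={\rm Re}\,y,\qquad\varphi_2={\rm Im}\,y,\qquad
\varphi_3=\varphi_1+\varphi_2.$$
By ({\bf B}), ({\bf C}) and ({\bf D}) there are smooth sections $a_l,b_l$ of
$T_h(\der\varphi_l)$, compactly supported in the tube, which along $L$ satisfy
$$a_1+a_2+a_3=\psi-Q(h,K),\qquad \der\Delta_\psi(b_1)=1,\qquad
\der\Delta_\psi(b_2)=i,\qquad b_3=0.$$
Apply Proposition 1 to the three waves $\gamma_l=a_l\cos\theta+b_l\sin\theta$, and
put $d=Q(h_N,K_N)-\psi$.

Introduce the stretched coordinate $Y=Ny$. By ii) of Proposition 1, as $N\to\infty$
the function $d$ converges on $L\times\{|Y|\le1\}$, uniformly together with its
first derivatives in $Y$, to
$$P(s,Y)=\sum_l\big[a_l(s)\big(\cos\varphi_l(Y)-1\big)+b_l(s)\sin\varphi_l(Y)\big].$$
Here $P(s,0)=0$ and $\der\Delta_{\psi(s)}(P)=Y+O(|Y|^2)$. For $\tau\in[0,1]$ write
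$$\Delta(\psi+\tau d)=y+\tau e_\tau,\qquad
e_\tau=\int_0^1\der\Delta_{\psi+\sigma\tau d}(d)\,\der\sigma.$$
Then $e_\tau$ converges in the same sense, uniformly in $\tau$, to a smooth function
of $(s,\tau,Y)$ of the form $Y+O(|Y|^2)$. We can therefore choose first a small
$r>0$ and then a large $N$ so that $(h_N,K_N)$ is $\eps$-close to $(h,K)$ and
$$|d|<\eps\ \ {\rm and}\ \ \|\partial_Y(e_\tau-Y)\|\le\tfrac14\quad{\rm for}\ |Y|\le r,
\qquad |e_\tau|\le\tfrac r8\quad{\rm at}\ Y=0.$$
Now
$$\Delta(\psi+\tau d)=(N^{-1}+\tau)\big(Y+\kappa(e_\tau-Y)\big),\qquad
\kappa=\frac{\tau}{N^{-1}+\tau}\in[0,1).$$
For fixed $s$ and $\tau$, the map $Y\mapsto-\kappa(e_\tau-Y)$ is a contraction of the
disc $|Y|\le r$ into itself. Hence $\Delta(\psi+\tau d)$ has exactly one zero in this
disc. The zero is non-degenerate and satisfies $|Y|\le r/6$.

Let $\chi(Y)\in[0,1]$ be a smooth function equal to 1 for $|Y|\le r/2$ and supported
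in $|Y|<r$. Put $\psi^t=\psi+t\chi d$. For $|Y|\le r/2$ the preceding argument with
$\tau=t$ shows that $\Delta(\psi^t)$ vanishes transversally, and only where
$|Y|\le r/6$. For $r/2\le|Y|\le r$ the same argument with $\tau=t\chi(Y)$ shows that
it does not vanish. Elsewhere $\psi^t=\psi$, which has no special points off $L$.
Finally $\psi^1=Q(h_N,K_N)$ for $|Y|\le r/2$. This proves the Lemma.\\

\noindent
We can now carry out the construction. Given admissible data, a generic family
$\psi$ and $\eps>0$, apply Lemma 4 with $\eps/2$. Choose a compact neighbourhood
$\cal C$ of $L(\psi^1)$ so small that $\Delta(\psi^1)$ is a submersion on $\cal C$,
and that $\psi^1$ agrees near $\cal C$ with $Q$ of the data given by the Lemma.
Apply Proposition 2 to these data, to $\psi^1$ and to $\cal C$, with a tolerance
$\eps'<\eps/2$. Let $(h',K')$ and $G$ be the result.

Consider the straight segment from $\psi^1$ to $G^{-1}Q(h',K')$. If $\eps'$ is small,
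the discriminant of each family on this segment has no zeros outside the interior
of $\cal C$, by uniform closeness. It is a submersion on $\cal C$, by closeness of
the first derivatives. So the segment consists of generic families. The homotopy
from $G$ to $1$ then joins $G^{-1}Q(h',K')$ to $Q(h',K')$ through generic families,
because $\Gr$ changes $\Delta$ only by a non-zero factor. By Lemma 1,
$\T(Q(h',K'))$ is isomorphic to $\T(\psi)$.

If $D=\Sigma$, write the development of $(h',K')$ near $\Sigma$ in Gaussian
coordinates, and propagate the tetrad parallelly along the normal geodesics. For
small $\delta$ the slab $\Sigma\times(-\delta,\delta)$ is globally hyperbolic, and
the Weyl quartics on the slices $|t|\le\delta$ form a smooth homotopy of generic
families. Lemma 1 applies once more. We have proved the following.

\begin{theor}
Let $(h,K)$ be admissible data on $\Sigma$, let $\psi:\Sigma\to V$ be a generic
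family, and let $\eps>0$ and $0<\alpha<1$. Then there are smooth admissible data
$(h',K')$ with
$$\|h'-h\|_{C^{1,\alpha}}+\|K'-K\|_{C^{0,\alpha}}<\eps,$$
and a smooth map $G:\Sigma\to\C^*\times{\bf PSL}(2,\C)$, homotopic to the constant
$1$, with these properties.
\begin{itemize}
\item[i)] $|G^{-1}Q(h',K')-\psi|<\eps$ everywhere on $\Sigma$.
\item[ii)] $G^{-1}Q(h',K')$ is joined to $\psi$ by generic families, all within $\eps$
of $\psi$.
\item[iii)] If $D=\Sigma$, then $(h',K')$ has a globally hyperbolic Einstein
development ${\cal M}=\Sigma\times(-\delta,\delta)$ whose elliptic fibration $\pn$ is
diffeomorphic, as a fibration, to $\T(\psi)\times(-\delta,\delta)$. Over $\Sigma$ it
is isomorphic to $\T(\psi)$. The metric is of Petrov type II on a surface isotopic
to $L(\psi)\times(-\delta,\delta)$, and of type I everywhere else.
\end{itemize}
\end{theor}

\noindent
The second component of $G$ is a change of null tetrad. So i) says that
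$|f\Psi_\mu-\psi_\mu|<\eps$ in a suitable tetrad, as stated in the Introduction. The
factor $f$ has a square root and can be absorbed into $w$. Since $I$ and $J$ have no
common zero on a generic family, $j(\Psi)$ tends uniformly to $j(\psi)$, as a map to
the Riemann sphere, when $\eps\to0$. Thus the conformal structures of the fibres are
prescribed up to a small error, along with the smooth type of the fibration.

The range $\alpha<1$ cannot be enlarged to closeness in $C^2\times C^1$. By
(\ref{eq:Q}), $Q$ is continuous in that topology, so data near everywhere
algebraically general data have no singular fibres.

\section{Remarks on deformations}

Let $D=\Sigma$, and let $\cal D$ be the space of admissible data with the $C^\infty$
topology. Let ${\cal D}_{\rm I}\subset\cal D$ be the subset on which the Weyl tensor
is of type I at every point of $\Sigma$. Theorem 1 shows that every homotopy class of
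maps $\Sigma\to V_{\rm I}$ is represented by data in ${\cal D}_{\rm I}$, near any
point of $\cal D$ in the sense of $\eps$-closeness. The same method shows that
${\cal D}_{\rm I}$ has no further homotopy invariants.

\begin{theor}
The map
$${\cal D}_{\rm I}\longrightarrow{\cal D}\times C^\infty(\Sigma,V_{\rm I}),\qquad
(h,K)\longmapsto\big((h,K),\,Q(h,K)\big),$$
is a weak homotopy equivalence. In particular, two elements of ${\cal D}_{\rm I}$ can
be joined in ${\cal D}_{\rm I}$ iff they can be joined in $\cal D$ and their Weyl
quartics are homotopic as maps $\Sigma\to V_{\rm I}$.
\end{theor}
Proof.\\
Let $B$ be a cube of any dimension $\ge0$. Let $(h_t,K_t,\psi_t)$, $t\in B$, be a
continuous family in the target with $\psi_t=Q(h_t,K_t)$ for $t\in\partial B$. We must
deform it, keeping it fixed on $\partial B$, so that this equality holds for all $t$.
By reparametrizing a collar we may assume that it already holds near $\partial B$.
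Choose $\eps$ so that the $\eps$-ball about each $\psi_t(x)$ lies in $V_{\rm I}$.

Repeat the proof of Proposition 2, with ${\cal C}=\emptyset$ and with $(x,t)$ in place
of $x$. The sections $q_l$ can be chosen continuous in $t$ and zero near $\partial B$.
The proof of Lemma 3 uses only Lemma 2 at single points, openness, and partitions of
unity on the support of $q$. It therefore applies on $\Sigma\times B$, and gives
$\gamma=0$ and $\hat G=G$ near $\partial B$.

At each step apply Proposition 1 to the waves $s\gamma$, with parameter
$(t,s)\in B\times[0,1]$. This gives the new data at $s=1$, together with a homotopy
in $\cal D$ to the old data which is fixed on $\partial B$. After the last step we have
a family $(h'_t,K'_t)$ homotopic to $(h_t,K_t)$, and maps $G_t$ homotopic to $1$, both
relative to $\partial B$, such that
$$|G_t^{-1}Q(h'_t,K'_t)-\psi_t|<\eps.$$
In particular $(h'_t,K'_t)\in{\cal D}_{\rm I}$. Join $\psi_t$ to
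$G_t^{-1}Q(h'_t,K'_t)$ by a straight segment, and then to $Q(h'_t,K'_t)$ by deforming
$G_t$ to $1$. Both homotopies stay in $V_{\rm I}$ and are fixed on $\partial B$. This
proves Theorem 2.

\section{Monodromy and links of special points}

We first check that Theorem 1 has a starting point on every $\Sigma$.\\

\noindent
{\bf Example 1}\\
By a theorem of Gao and Yau \cite{gy}, $\Sigma$ carries a metric of negative Ricci
curvature. Such a metric has no non-zero conformal Killing vectors \cite{yano}. Its
scalar curvature is negative, so it is conformal to a metric $h$ of constant negative
scalar curvature \cite{tru}. After a constant rescaling we may assume that
$R_h<2\lambda$. Put
$$K=\kappa h,\qquad 6\kappa^2=2\lambda-R_h>0.$$
These are vacuum data. The trace-free part of (\ref{eq:kid}) says that $Z$ is a
conformal Killing vector, so $Z=0$. Then (\ref{eq:kid}) gives $\kappa\ell=0$. Hence the
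data are admissible for $D=\Sigma$.

It follows that every generic family on every $\Sigma$ is realized, for every
$\lambda$. Taking $\psi$ constant, we get an algebraically general Einstein space-time
for which $\pn$ is a trivial torus bundle. The modulus of its fibres can be kept as
close as we wish to any given value.\\

\noindent
If a space-time is of type I along $\Sigma$, the first homology groups of the fibres of
$\pn$ define a monodromy $\rho:\pi_1(\Sigma)\to{\bf SL}(2,\Z)$, up to conjugation. For
any such homomorphism let $e(\rho)\in H^2(\Sigma,\Z)$ be the Euler class of the
associated flat bundle with fibre $\R^2$.

\begin{co}
Fix $\lambda$. A homomorphism $\rho:\pi_1(\Sigma)\to{\bf SL}(2,\Z)$ is the monodromy of
$\pn$ for some everywhere algebraically general Einstein space-time with Cauchy surface
$\Sigma$ iff $e(\rho)=0$.
\end{co}
Proof.\\
The form $\der z/w$ is holomorphic and non-zero on each fibre. Up to a constant factor
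it is the restriction of the invariant form $E$ of Ref.~\cite{nhr}. Integrating it over
cycles identifies the real first homology of each fibre with $\C$. So the flat bundle is
trivial as an oriented plane bundle, and $e(\rho)=0$.

Conversely, if $e(\rho)=0$, choose an oriented trivialization of the flat bundle. It
turns the integral points into a smooth family of lattices in $\C$ with monodromy $\rho$.
Let $g_2(x)$ and $g_3(x)$ be their Weierstrass invariants. The quartic
$$\psi=4z^3-g_2z-g_3,$$
whose fourth root is at infinity, has $I=g_2$, $J=g_3$ and $\Delta\neq0$. The curve
$w^2=\psi$ is the quotient of $\C$ by the lattice. Theorem 1 and Example 1 now give the
space-time. This proves the Corollary.\\

\noindent
{\bf Example 2}\\
Since $H^2({\bf SL}(2,\Z),\Z)=\Z/12$, we always have $12e(\rho)=0$. Hence every $\rho$
occurs if $H_1(\Sigma,\Z)\cong H^2(\Sigma,\Z)$ has no elements of order 2 or 3. This
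covers the 3-torus and all integral homology spheres. On ${\bf RP}^3$, however, the
monodromy $-1$ does not occur. Its flat bundle is the sum of two copies of the
tautological line bundle, which has $w_2\neq0$.

\begin{co}
Fix $\lambda$. A link $L\subset\Sigma$ is isotopic to the set of algebraically special
points on $\Sigma$ of some Einstein space-time, with Cauchy surface $\Sigma$ and generic
Weyl quartic along it, iff $L$ is null-homologous for some orientation.
\end{co}
Proof.\\
A link is the transversal zero set of a function $\sigma:\Sigma\to\C$ iff it is
null-homologous for some orientation. Indeed, such a zero set bounds the preimage of a
generic ray, and conversely a Seifert surface defines the phase of a suitable $\sigma$.
Taking $\sigma=\Delta(\Psi)$ proves necessity. For sufficiency, scale $\sigma$ so that
$|\sigma|<1$ and put
\be
\psi=4z^3-3z-1+\sigma. \label{eq:link}
\ee
Then $I=3$, $J=1-\sigma$ and $\Delta=27\sigma(2-\sigma)$. So $\psi$ is generic and
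$L(\psi)=L$. Theorem 1 and Example 1 complete the proof.\\

\noindent
{\bf Example 3}\\
Symmetries are no obstacle in a bounded region. Let $D$ be a closed ball in a spacelike
hypersurface of any Einstein space-time, for instance that of Minkowski or of Kerr. Embed
$D$ in $\Sigma={\bf S}^3$ and extend the induced data smoothly in any way. As shown in
Section 2, the extended data are admissible. Let $L$ be any knot or link in the interior
of $D$, and apply Theorem 1 to (\ref{eq:link}). For small $\eps$, all the links in the
homotopy ii) stay in the interior of $D$. We obtain exact solutions of the constraints on
$D$, arbitrarily close to the given ones in $C^{1,\alpha}\times C^{0,\alpha}$, which are of
type II on a link isotopic to $L$ and of type I on the rest of $D$.

\section{Concluding remarks}

The elliptic fibration of Refs.~\cite{nur,nhr} is determined by the space-time, but the
Einstein equations leave its shape along a Cauchy surface very free. Every generic quartic
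fibration occurs, and this freedom is present near any vacuum data without symmetries.
The conditions in Corollaries 1 and 2 follow from the form of equation (\ref{eq:curve})
alone, and the field equations add nothing to them.

Three limits of the result should be stated. First, the smooth type of the fibration is
realized exactly, but the function $j$ is only approximated. We do not know whether it can
be prescribed exactly with smooth data. Second, the factor $f$ is not controlled. Thus the
curves are prescribed, while the normalization of the form $\der z/w$ on them is not. The
proof of Lemma 2 uses this freedom, since a generic level set of the pair $(I,J)$ meets a
generic plane $A+T(\xi)$ in finitely many points. Third, the statements about the
space-time concern a neighbourhood of the Cauchy surface. They say nothing about singular
fibres which may appear later in the maximal development.

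\begin{thebibliography}{99}
\bibitem{car} Cartan E 1922 Sur les espaces conformes g\'en\'eralis\'es et l'univers
optique {\it C. R. Acad. Sci. Paris} {\bf 174} 857--859
\bibitem{cb69} Choquet-Bruhat Y 1969 Construction de solutions radiatives approch\'ees des
\'equations d'Einstein {\it Commun. Math. Phys.} {\bf 12} 16--35
\bibitem{cb} Choquet-Bruhat Y 2009 {\it General Relativity and the Einstein Equations}
(Oxford University Press)
\bibitem{cs} Corvino J and Schoen R 2006 On the asymptotics for the vacuum Einstein
constraint equations {\it J. Diff. Geom.} {\bf 73} 185--217
\bibitem{gy} Gao L Z and Yau S T 1986 The existence of negatively Ricci curved metrics on
three manifolds {\it Invent. Math.} {\bf 85} 637--652
\bibitem{gp} Garc\'{\i}a-Parrado G\'omez-Lobo A 2016 Vacuum type D initial data,
arXiv:1602.08075
\bibitem{gg} Gicquaud R and Gl\"ockle J 2026 On the topology of the space of vacuum
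initial data sets, arXiv:2609.39987
\bibitem{gro} Gromov M 1986 {\it Partial Differential Relations} (Springer), Section 2.4
\bibitem{isa} Isaacson R A 1968 Gravitational radiation in the limit of high frequency I
{\it Phys. Rev.} {\bf 166} 1263--1271
\bibitem{mon} Moncrief V 1975 Spacetime symmetries and linearization stability of the
Einstein equations I {\it J. Math. Phys.} {\bf 16} 493--498
\bibitem{nash} Nash J 1954 $C^1$ isometric imbeddings {\it Ann. of Math.} {\bf 60} 383--396
\bibitem{nur} Nurowski P 1997 Elliptic fibrations associated with the Einstein spacetimes,
arXiv:gr-qc/9706042
\bibitem{nhr} Nurowski P, Hughston L and Robinson D 1998 Extensions of bundles of null
directions, arXiv:gr-qc/9810070
\bibitem{pen} Penrose R 1960 A spinor approach to general relativity {\it Ann. Phys.}
{\bf 10} 171--201
\bibitem{ren} Rendall A D 1988 Curvature of generic space-times in general relativity
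{\it J. Math. Phys.} {\bf 29} 1569
\bibitem{sd} Sabharwal S and Dalhuisen J W 2019 Anti-self-dual spacetimes, gravitational
instantons and knotted zeros of the Weyl tensor, arXiv:1904.06030
\bibitem{exact} Stephani H, Kramer D, MacCallum M, Hoenselaers C and Herlt E 2003
{\it Exact Solutions of Einstein's Field Equations}, 2nd edn (Cambridge University Press)
\bibitem{tou} Touati A 2022 High-frequency solutions to the constraint equations,
arXiv:2206.13062
\bibitem{tru} Trudinger N S 1968 Remarks concerning the conformal deformation of Riemannian
structures on compact manifolds {\it Ann. Scuola Norm. Sup. Pisa} {\bf 22} 265--274
\bibitem{vw} Valiente Kroon J A and Williams J L 2018 A perturbative approach to the
construction of initial data on compact manifolds, arXiv:1801.07289
\bibitem{witt} Witt D M 1986 Vacuum space-times that admit no maximal slice
{\it Phys. Rev. Lett.} {\bf 57} 1386--1389
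\bibitem{yano} Yano K 1970 {\it Integral Formulas in Riemannian Geometry} (Marcel Dekker)
\end{thebibliography}

\end{document}
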